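\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,fullpage}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\op}[1]{\operatorname{#1}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{topic}[theorem]{}

\begin{document}
\noindent{\bf\large A Coxeter complex for complex hyperbolic reflection groups}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\small Abstract: The mirrors of a complex reflection group do not
bound chambers, so the group has no Coxeter complex. We give a substitute for
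lattices in $PU(n,1)$, $n\geq 2$: the simplicial complex formed by all the
finite and affine diagrams among the roots. If the mirrors are the zeros of an
automorphic form, this complex is Cohen--Macaulay of dimension $n-1$. Whenever
it is connected, its edge graph determines the lattice up to commensurability:
every automorphism of the graph comes from an isometry of complex hyperbolic
space. Both results apply to the $Y_{555}$ reflection group related to the
bimonster. With suitable hyperplanes in place of mirrors, they apply to every
arithmetic lattice of the simplest type. Such a lattice is therefore the
fundamental group of a finite complex of groups built from finite groups, cusp
groups and lattices of dimension at most two.

\medskip
\noindent{\it Keywords: Complex hyperbolic reflection group, Coxeter diagram,
Cohen--Macaulay complex, reflective automorphic form, rigidity.}}

\section{Introduction}

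\begin{topic}{\bf Background on diagrams:}
The mirrors of a discrete real reflection group cut space into chambers. One
chamber gives the Coxeter diagram, and all of them together give the Coxeter
complex. Complex mirrors have real codimension two, and neither construction is
available. Basak \cite{Ba12} showed that diagrams are useful nevertheless. He
reproved the classification of Eisenstein root lattices by excluding affine
diagrams, and he proposed a geometric rule for selecting the diagram of a finite
group. His motivation was the reflection group $\Gamma_{13}$ of an Eisenstein
lattice of signature $(13,1)$, introduced by Allcock \cite{Al}.

The first theorem below is the real model for our results. The second explains
the interest in the complex case.
\end{topic}

\begin{theorem}[\cite{Ti}, \cite{Bj84}]\label{t-real}
Let $W$ be a Coxeter group of rank $m$.

(a) The Coxeter complex of $W$ is Cohen--Macaulay of dimension $m-1$.

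(b) $W$ is the group of type preserving automorphisms of this complex.
\end{theorem}

\begin{theorem}[\cite{EL}, completing \cite{AB}]
The orbifold fundamental group of the mirror complement of $\Gamma_{13}$, modulo
the squares of the meridians, is the bimonster.
\end{theorem}

The diagrams of infinite complex reflection groups have mostly been studied one
example at a time; see \cite{Ba07}, \cite{BM}, and the census of the root
sublattices for $\Gamma_{13}$ in \cite{EL}. We prove general analogs of both
parts of Theorem \ref{t-real} in complex hyperbolic space.

\begin{topic}{\bf Summary of results:}
Instead of choosing one diagram, we use all the finite and affine diagrams at
once. Let $R$ be a root system for a lattice $\Gamma\subseteq PU(n,1)$, where
$n\geq2$. The linearly independent sets of roots with positive semidefinite Gram
matrix are the simplices of a complex $\Delta(R)$. Let $\cG(R)$ be its edge
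graph. We call $R$ {\it ample} if the mirrors form the zero set of an automorphic
form of positive weight or, for cocompact $\Gamma$, support an ample divisor.
Precise definitions are given in \ref{d-root}--\ref{d-ample}. In section
\ref{s-cm} we prove:

\medskip
{\it If $R$ is ample, then $\Delta(R)$ is Cohen--Macaulay of dimension $n-1$
(Theorem \ref{t-cm}).}
\medskip

\noindent It follows that $\Gamma$ is the fundamental group of a finite complex
of groups whose vertex groups are finite groups, subgroups of cusp stabilizers
and, up to finite kernel, lattices in $PU(1,1)$ and $PU(2,1)$ (see
\ref{c-amalgam}). In section \ref{s-rigid} we prove:

\medskip
{\it If $\cG(R)$ and $\cG(R')$ are connected, then every isomorphism between
these graphs is induced by an isometry (Theorem \ref{t-rigid}).}
\medskip

\noindent So a bare list of which mirrors meet determines the whole geometry.
This covers every lattice whose mirror graph is connected. Neither theorem
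assumes that $\Gamma$ is arithmetic.

Section \ref{s-ex} supplies examples. Every non-cocompact arithmetic lattice has
an ample root system. For a cocompact lattice, all but finitely many locally
finite orbits of hyperplanes are ample. Both theorems hold for the mirrors of
$\Gamma_{13}$, and $\Gamma_{13}$ is the last group in its natural series whose
complex is Cohen--Macaulay (Theorem \ref{t-eis}).

The connectivity in Theorem \ref{t-cm} comes from the Morse theory of Andreotti
and Frankel \cite{AF}. The closest earlier work is \cite{EL}, where a Lefschetz
theorem is applied to the root strata of $\Gamma_{13}$ to extend a covering
space. Cohen--Macaulay complexes for symplectic lattices appear in \cite{KL}.
Theorem \ref{t-rigid} is modeled on Ivanov's theorem about curve complexes
\cite{Iv} and resembles the pattern rigidity of Schwartz \cite{Sc97}. Pattern
rigidity assumes that the bijection coarsely respects distances. Our main task
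is to derive such control from incidences alone. After that we quote theorems of
Schwartz, Chow and Mostow.
\end{topic}

\begin{topic}{\bf Shortcomings of the complex:}
We do not obtain a full Coxeter theory. The complex $\Delta(R)$ is not locally
finite and has no fundamental chamber. It does not single out a finite
generating diagram, and we prove nothing about braid groups. Ampleness is
sufficient for Theorem \ref{t-cm}, but we do not know an exact criterion.
\end{topic}

\begin{topic}{\bf Root systems:}\label{d-root}
Let $V$ be a hermitian space of signature $(n,1)$, $n\geq2$, with the form linear
in the second variable. Let $\BB$ be the ball of negative lines in $V$. Its
boundary $\partial\BB$ is the sphere of null lines. A positive line $r$ has a
{\it mirror} $H_r\subseteq\BB$, consisting of the negative lines orthogonal to
$r$. We use the same letter for a line and a vector spanning it.

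Let $\Gamma\subseteq PU(V)$ be a lattice. Choose an invariant family of open
horoballs, one at each cusp, with disjoint closures. Their complement $\Omega$ is
compact modulo $\Gamma$. A {\it root system} for $\Gamma$ is an invariant set $R$
of positive lines, called {\it roots}, such that:
\begin{enumerate}
\item the mirrors of the roots form a locally finite family;
\item for a suitable choice of horoballs, a mirror within distance $1$ of a
horoball has the center of that horoball in its closure.
\end{enumerate}
We always make such a choice, and write $\cM$ for the union of the mirrors.

The complex reflections in $\Gamma$ always give a root system. Indeed (1) follows
from discreteness. A reflection with a fixed point in a horoball preserves that
horoball and fixes its center, so (2) holds after shrinking the horoballs. In
general we do not require roots to come from reflections.
\end{topic}

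\begin{topic}{\bf The complex of diagrams:}\label{d-complex}
A {\it diagram} is a finite, linearly independent set of roots whose span is
positive semidefinite. It is of {\it finite type} if the span is definite, and of
{\it affine type} otherwise. The diagrams are the simplices of $\Delta(R)$. Two
distinct roots are adjacent in $\cG(R)$ exactly when their mirrors have a common
point in $\BB\cup\partial\BB$.

Let $P=P(R)$ be the poset of nonzero positive semidefinite subspaces spanned by
roots. These have dimension at most $n$. A degenerate one contains a unique null
line, its radical. Write $P_{>S}$ for the elements strictly containing $S$.

A complex or poset is {\it $m$--spherical} if it has dimension $m$ and is
$(m-1)$--connected. The empty set is $(-1)$--spherical. A complex is {\it
Cohen--Macaulay of dimension $m$} if the link of each simplex with $j\geq0$
vertices is $(m-j)$--spherical.
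\end{topic}

\begin{topic}{\bf Ample root systems:}\label{d-ample}
An {\it automorphic form of weight $w$} is a nonzero holomorphic function $\Phi$
on the cone of negative vectors, homogeneous of degree $-w$, such that
$\abs{\Phi}$ is $\Gamma$--invariant. An invariant set $R$ of positive lines is
{\it ample} if there is a $\Gamma$--invariant function
\[
\nu=\abs{f}^2e^{-\psi}
\]
on $\BB$, where $f$ is holomorphic with zero set $\cM$, and $\psi$ is smooth and
strictly plurisubharmonic. If $\Gamma$ is not cocompact, we further require that
\[
\nu(v)=\abs{\Phi(v)}^2\,\abs{\ip{v}{v}}^w
\]
for an automorphic form $\Phi$ of weight $w>0$. Any such expression has the
preceding shape, because $-\log(1-\abs{z}^2)$ is strictly plurisubharmonic on the
unit ball. The mirrors of an ample set are the components of an analytic
hypersurface, so they are locally finite. Lemma \ref{l-cusp} shows that an ample
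set is a root system.
\end{topic}

\section{Cusps and intersections of mirrors}

Call a cusp {\it singular} if it is orthogonal to a root. The first lemma
generalizes the familiar fact that the roots of a Niemeier lattice, if there are
any, have full rank.

\begin{lemma}\label{l-cusp}
Let $R$ be ample and let $\rho$ be a cusp.

(a) A sufficiently small horoball at $\rho$ meets only mirrors passing through
$\rho$.

(b) If $\rho$ is not singular, then $\nu\to\infty$ uniformly at $\rho$.

(c) If $\rho$ is singular, then $\nu\to0$ uniformly at $\rho$, and the roots
orthogonal to $\rho$ span $\rho^\perp$. For each $\delta>0$, the
$\delta$--neighborhood of $\cM$ contains a horoball at $\rho$.
\end{lemma}

\begin{proof}
Use Siegel coordinates $(u,z)\in\CC\times\CC^{n-1}$ with $\rho$ at infinity. The
ball is given by $t>0$, where $t=\op{Im}u-\abs{z}^2$, and
$\nu=\abs{\Phi(u,z)}^2t^w$. The group $\Gamma$ contains a lattice $N$ of the
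Heisenberg group of maps
\[
(u,z)\mapsto(u+2i\ip{a}{z}+i\abs{a}^2+b,\;z+a),\qquad b\in\mathbb{R}.
\]
The vectors $a$ that occur form a lattice $A\subseteq\CC^{n-1}$. The group $N$
multiplies $\Phi$ by a unitary character. Some commutator in $N$ is a translation
$u\mapsto u+c$ with $c>0$, and it fixes $\Phi$. Hence
\[
\Phi=\sum_k\phi_k(z)q^k,\qquad q=e^{2\pi iu/c},
\]
where the $\phi_k$ are entire and
\begin{equation}\label{e-per}
\abs{\phi_k(z)}\,e^{-2\pi k\abs{z}^2/c}\ \text{ is $A$--periodic.}
\end{equation}
By Liouville's theorem, $\phi_k=0$ for $k<0$ and $\phi_0$ is constant. Let $k$ be
least with $\phi_k\neq0$. Then $\Phi=q^k\Psi(q,z)$, with $\Psi$ holomorphic
across $q=0$ and $\Psi(0,z)=\phi_k(z)$. Using $N$, we may keep $z$ in a compact
set. So, uniformly as $t\to\infty$, we have $\nu\to\infty$ if $k=0$ and $\nu\to0$
if $k>0$.

A mirror not passing through $\rho$ is the graph of an affine function $u(z)$. On
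it, $t=T-\abs{z-z_0}^2$ for some $T$ and $z_0$, and we may move $z_0$ into a fixed
compact set. Suppose that $T\to\infty$ along a sequence of such mirrors. Then
$q\to0$ on them, locally uniformly in $z$. Since $\Psi$ vanishes on them, we get
$\phi_k=0$, a contradiction. This proves (a).

A mirror through $\rho$ has the equation $z\in E_r$, for an affine hyperplane
$E_r$. By (a) and Hurwitz's theorem, the zero set of $\phi_k$ is $\bigcup E_r$. If
$k=0$, this set is empty and $\rho$ is not singular.

Suppose $k>0$. We claim that no complex direction is parallel to all the $E_r$.
Otherwise some complex line stays at a positive distance from $\bigcup E_r$. By
periodicity the function \eqref{e-per} has a positive lower bound on this line.
Then $1/\phi_k$ is entire on the line and tends to zero at infinity, which is
impossible. So $\rho$ is singular, and the roots in $\rho^\perp$ span
$\rho^\perp/\rho$. A suitable element of $N$ sends such a root $r$ to $r+s\rho$
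with $s\neq0$. Thus they span $\rho^\perp$.

Finally, every $z$ is within a bounded distance of $\bigcup E_r$. So the
hyperbolic distance from $(u,z)$ to $\cM$ is $O(t^{-1/2})$.
\end{proof}

\begin{lemma}\label{l-tube}
Let $R$ be a root system and let $\delta>0$ be sufficiently small.

(a) A finite set of roots has positive semidefinite span if and only if the open
$\delta$--neighborhoods of its mirrors have a common point.

(b) The radical of a degenerate element of $P$ is a cusp.
\end{lemma}

\begin{proof}
By local finiteness and cocompactness, there is $\delta_0\in(0,1)$ with the
following property: the mirrors within distance $\delta_0$ of any point of
$\Omega$ have a common point in $\BB$. Take $\delta<\delta_0$.

Suppose the neighborhoods have a common point $x$. If $x\in\Omega$, the roots are
orthogonal to a negative line. Otherwise they are orthogonal to the center of the
horoball containing $x$. In both cases their span $S$ is semidefinite.

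Conversely, if $S$ is definite, the mirrors meet. Suppose $S$ has radical $\rho$.
Choose a negative vector $v$ with $\ip{v}{\rho}<0$. We have
\[
\sinh^2d(v,H_r)=\frac{\abs{\ip{r}{v}}^2}{\ip{r}{r}\abs{\ip{v}{v}}}.
\]
So the distances from $v+s\rho$ to the given mirrors tend to zero as
$s\to+\infty$. This proves (a). The mirrors have no common point in $\BB$, so for
large $s$ the point $v+s\rho$ lies in a horoball. Its center is a null line in
$S^\perp\subseteq\rho^\perp$, hence equals $\rho$.
\end{proof}

Let $S\in P$ be definite with $\dim S<n$. Let $F$ be the ball of $S^\perp$ and
$\Gamma_S$ the stabilizer of $S$. Project the roots outside $S$ to $S^\perp$, and
let $R_S$ be the set of positive lines so obtained. Their mirrors are the nonempty
proper intersections of $F$ with mirrors of $R$. The next lemma uses the
quasi-pullback construction of \cite{BKPS}.

\begin{lemma}\label{l-flat}
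Let $R$ be ample. Then $\Gamma_S$ acts on $F$ as a lattice, with finite kernel.
Its cusps are the cusps of $\Gamma$ in $\partial F$. There is a function $\nu_S$
as in \ref{d-ample} for $\Gamma_S$ and $R_S$.
\end{lemma}

\begin{proof}
The translates of $F$ are intersections of mirrors, so they are locally finite.
Therefore $\Gamma_S$ is cocompact on $F\cap\Omega$. By \ref{d-root}(2), a horoball
meets $F$ exactly when its center lies in $\partial F$, and then it meets $F$ in a
horoball of $F$. This gives the first two assertions.

Only finitely many roots lie in $S$. Let $m_r$ be the order of vanishing of $f$
along $H_r$. The function
\[
\nu(v)\prod_{r\subseteq S}
\left(\frac{\abs{\ip{r}{v}}^2}{\ip{r}{r}\abs{\ip{v}{v}}}\right)^{-m_r}
\]
extends over $\BB$, is $\Gamma_S$--invariant, and vanishes exactly on the mirrors
not containing $F$. Let $\nu_S$ be its restriction to $F$. In unit ball
coordinates, we have divided $f$ by its linear factors vanishing on $F$, and added
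$-(\sum m_r)\log(1-\abs{z}^2)$ to $\psi$. If $\nu$ comes from a form of weight $w$,
then $\nu_S$ comes from a form of weight $w+\sum m_r$.
\end{proof}

\section{The complex of diagrams}\label{s-cm}

\begin{theorem}\label{t-cm}
Let $R$ be an ample root system for a lattice in $PU(n,1)$, $n\geq2$. Then
$\Delta(R)$ is Cohen--Macaulay of dimension $n-1$.
\end{theorem}

We first treat the poset $P$, then its upper intervals, and then pass to
$\Delta(R)$.

\begin{proposition}\label{p-conn}
If $R$ is ample, then $P(R)$ is $(n-2)$--connected.
\end{proposition}

\begin{proof}
{\bf Step 1.} Let $\cM_\delta$ be the open $\delta$--neighborhood of $\cM$, with
$\delta$ small. It is covered by the neighborhoods of the individual mirrors,
which are convex. By Lemma \ref{l-tube}, the nerve of this cover consists of the
finite sets of roots with semidefinite span. The nerve does not depend on
$\delta$. So the nerve theorem shows that $\cM_{\delta'}\subseteq\cM_\delta$ is a
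homotopy equivalence for $\delta'<\delta$.

Taking spans maps the face poset of the nerve to $P$. The preimage of $P_{\leq T}$
is the full simplex on the roots in $T$, which is contractible. By Quillen's fiber
lemma \cite[1.6]{Qu}, we get $\cM_\delta\simeq P$.

{\bf Step 2.} Let $\epsilon>0$ be a regular value of $\nu$. We show that
$\{\nu\leq\epsilon\}$ is $(n-2)$--connected. Let $\Gamma_0$ be a torsion free
subgroup of finite index in $\Gamma$. By Lemma \ref{l-cusp}, the function
$\log\nu$ is proper on $\Gamma_0\backslash\{\nu\geq\epsilon\}$. Its Levi form is
negative definite. Perturb it to a proper Morse function with the same property
and the same level set at the boundary.

At a critical point the real Hessian $Q$ satisfies $Q(x)+Q(ix)<0$ for $x\neq0$. A
real subspace of $\CC^n$ of dimension greater than $n$ contains a complex line. So
$Q$ has index at least $n$. Lifting to $\BB$, we see that $\BB$ is obtained, up to
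homotopy, from $\{\nu\leq\epsilon\}$ by attaching cells of dimension at least $n$.
Since $\BB$ is contractible, the assertion follows.

{\bf Step 3.} Modulo $\Gamma$, the set $\BB\setminus\cM_\delta$ is the union of a
compact set and horoballs at non-singular cusps, by \ref{l-cusp}(c). So $\nu$ has
a positive lower bound on it, and $\{\nu\leq\epsilon\}\subseteq\cM_\delta$ for
small $\epsilon$.

Fix such a regular value $\epsilon$. We have $\nu\leq\epsilon$ on small horoballs
at the singular cusps. The neighborhood $\cM_1$ misses the horoballs at the other
cusps. On the remaining part $\nu$ is uniformly continuous. Hence, for small
$\delta'$,
\[
\cM_{\delta'}\subseteq\{\nu\leq\epsilon\}\subseteq\cM_\delta.
\]
The composite is a homotopy equivalence and the middle space is
$(n-2)$--connected. So $\cM_\delta$ is $(n-2)$--connected.
\end{proof}

\begin{proposition}\label{p-upper}
Let $R$ be ample and $S\in P\cup\{0\}$. Then $P_{>S}$ is
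$(n-\dim S-1)$--spherical.
\end{proposition}

\begin{proof}
Put $k=\dim S$. If $k=n$, then $P_{>S}$ is empty. Assume $k<n$. It suffices to
prove that $P_{>S}$ is $(n-k-2)$--connected. For then it is nonempty for every such
$S$, and adding one root at a time gives the dimension. The case $S=0$ is
\ref{p-conn}.

{\it $S$ is degenerate.} Its radical $\rho$ is a singular cusp, by
\ref{l-tube}(b). By \ref{l-cusp}(c), the space $\rho^\perp$ belongs to $P$. It is
the greatest element of $P_{>S}$, so this poset is contractible.

{\it $S$ is definite and $k=n-1$.} We must show that $P_{>S}$ is nonempty. If
$\partial F$ contains a cusp $\rho$, then $\rho$ is singular and
$\rho^\perp\in P_{>S}$. Otherwise $\Gamma_S\backslash F$ is compact. If $\nu_S$ had
no zero, then $\log\nu_S$ would be a strictly superharmonic function attaining a
minimum. So a root outside $S$ has a mirror meeting $F$, as required.

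{\it $S$ is definite and $0<k\leq n-2$.} Identify $P_{>S}$ with the poset of
nonzero semidefinite subspaces of $S^\perp$ spanned by projections of roots. It
contains $P(R_S)$, which is $(n-k-2)$--connected by \ref{l-flat} and \ref{p-conn}.

Let $T$ be an element outside $P(R_S)$. Then $T$ contains a null projection
$\rho$. By \ref{l-tube}(b) and \ref{l-flat}, the line $\rho$ is a cusp of
$\Gamma_S$. If $T\neq\rho$, then $T$ also contains some $r\in R_S$. A Heisenberg
translation in $\Gamma_S$ takes $r$ to $r+s\rho$ with $s\neq0$. So $T$ is spanned
by elements of $R_S$, a contradiction.

Thus the elements outside $P(R_S)$ are null lines $\rho$. Each is minimal, and the
elements above it have the greatest member $\rho^\perp\cap S^\perp$. So its link is
contractible, and deleting these lines does not change the homotopy type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cm}]
We use the following theorem of Quillen \cite[9.1]{Qu}. Let $\pi\colon X\to Y$ be a
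map of posets, with $Y$ being $m$--spherical. Write $h(y)$ for the height of $y$.
If each $Y_{>y}$ is $(m-h(y)-1)$--spherical and each $\pi^{-1}(Y_{\leq y})$ is
$h(y)$--spherical, then $X$ is $m$--spherical.

Let $D$ be a diagram, possibly empty, with span $S$ of dimension $k$. If $k=n$,
its link is empty. Otherwise let $X$ be the poset of nonempty simplices in the link
of $D$. Put $Y=P_{>S}$, $m=n-k-1$ and $\pi(D')=\op{span}(D\cup D')$. An element
$T\in Y$ has height $\dim T-k-1$. The conditions on $Y$ and $Y_{>T}=P_{>T}$ hold by
\ref{p-upper}.

The poset $\pi^{-1}(Y_{\leq T})$ consists of the nonempty sets of roots in $T$ that
are independent modulo $S$. This is the independence complex of a matroid of rank
$h(T)+1$, so it is $h(T)$--spherical \cite{Bj92}. (For an infinite matroid, take
the union over its finite submatroids of full rank.) Hence the link of $D$ is
$m$--spherical.
\end{proof}

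\begin{corollary}\label{c-amalgam}
Let $R$ be an ample root system for $\Gamma$.

(a) Every diagram lies in one with $n$ roots. Any two diagrams with $n$ roots are
joined by a sequence of such diagrams, changing one root at a time.

(b) Let $n\geq3$. Then $\Gamma$ is the fundamental group of a finite
two-dimensional complex of groups. Each vertex group is finite, or lies in a cusp
stabilizer, or is an extension of a lattice in $PU(1,1)$ or $PU(2,1)$ by a finite
kernel.
\end{corollary}

\begin{proof}
Part (a) holds in any Cohen--Macaulay complex of dimension $n-1$.

For (b), delete from $P$ the subspaces of dimension $1,2,\dots,n-3$, in that
order. When $S$ is deleted its link is $P_{>S}$, which is simply connected by
\ref{p-upper}. So the remaining two-dimensional poset is simply connected. Its
vertex stabilizers are as stated, by \ref{l-tube}(b) and \ref{l-flat}.

It remains to check that $P$ has finitely many orbits of chains. The ball of each
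definite $S$ meets $\Omega$, so there are finitely many orbits of such $S$. Each
contains finitely many roots, and $\Gamma_S$ has finitely many orbits of cusps.
There are finitely many orbits of cusps of $\Gamma$. For a given cusp $\rho$, the
hyperplanes $E_r$ in the proof of \ref{l-cusp} have finitely many directions, so
only finitely many elements of $P$ have radical $\rho$. Now apply the theory of
complexes of groups \cite[III.$\mathcal{C}$]{BH}.
\end{proof}

\section{The graph determines the group}\label{s-rigid}

\begin{theorem}\label{t-rigid}
Let $R$ and $R'$ be nonempty root systems for lattices in $PU(n,1)$ and
$PU(n',1)$, where $n,n'\geq2$. Suppose that their graphs are connected. Then every
graph isomorphism $\cG(R)\to\cG(R')$ is induced by a unique isometry of the balls.
In particular, $\op{Aut}\cG(R)$ is the lattice of all isometries of $\BB$,
holomorphic or not, that preserve $R$.
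\end{theorem}

By Theorem \ref{t-cm}, this applies to every ample root system. Until the last
step of the proof we work with a single connected graph $\cG=\cG(R)$.

View $\BB$ as the unit ball, so that mirrors are affine slices. By local
finiteness, the Euclidean diameters of any sequence of distinct mirrors tend to
zero. Every point of $\partial\BB$ is a limit of such a sequence, because the
fixed point pairs of loxodromic elements are dense. So there are non-adjacent
roots, and an isometry is determined by its action on $R$.

The first lemma is where we use that mirrors have real codimension two.

\begin{lemma}\label{l-clique}
If $Z$ is a set of pairwise adjacent roots, then $\cG\setminus Z$ is connected.
\end{lemma}

\begin{proof}
Choose $d$ such that every point of $\Omega$ is within distance $d$ of a mirror.
By connectedness, local finiteness and cocompactness, there is $d'\geq d+1$ with
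the following property. For $x\in\Omega$, any two mirrors within $d+1$ of $x$ are
joined in $\cG$ by a path of mirrors, all within $d'$ of $x$.

Call $x\in\Omega$ {\it free} if no mirror of $Z$ is within $d'$ of $x$. In that
case the mirrors within $d+1$ of $x$ lie in one component $c(x)$ of
$\cG\setminus Z$. Two free points at distance less than $1$ have the same
component.

If $Z$ is infinite, its mirrors converge to a single boundary point, since their
closures meet pairwise. Let $K$ be the union of the closed mirrors of $Z$, together
with this point if it exists. Then $K$ is compact. Let $Y$ be the set of points of
$\partial\BB$ that are neither cusps nor in $K$. Its complement in the sphere is a
countable union of submanifolds of codimension at least two. So $Y$ is connected.

Let $\eta\in Y$. It has a neighborhood $U$ in the closed ball such that all points
of $U\cap\Omega$ are free. Only finitely many horoballs exceed any given Euclidean
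diameter, and none has $\eta$ in its closure. So there is a smaller open, Euclidean
convex neighborhood $U'$ such that each horoball meeting $U'$ has closure in $U$.
The set $U'\cap\Omega$ is nonempty, since a geodesic ray to $\eta$ cannot end
inside a horoball.

Join two points of $U'\cap\Omega$ by a straight segment, and replace its passages
through horoballs by paths on their boundaries. This gives a path in
$U\cap\Omega$. Thus $c$ has a constant value $c(\eta)$ on $U'\cap\Omega$. The
function $\eta\mapsto c(\eta)$ is locally constant on $Y$, hence constant.

Finally, let $r\notin Z$. The sphere $\partial H_r$ has positive dimension and
meets each other closed mirror in a nowhere dense set. So it contains a point
$\eta\in Y$. A ray in $H_r$ ending at $\eta$ meets $U'\cap\Omega$. Therefore $r$
belongs to $c(\eta)$.
\end{proof}

Let $G=\op{Aut}\cG$. Fix non-adjacent roots $r_0,r_1$. Their span has signature
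$(1,1)$, so their mirrors have a unique common perpendicular segment. The same is
true of $gr_0,gr_1$ for every $g\in G$. Fix a compact set $\Omega_0$ with
$\Gamma\Omega_0=\Omega$. Let $\cK$ be the set of $g\in G$ for which the common
perpendicular of $H_{gr_0}$ and $H_{gr_1}$ meets $\Omega_0$.

\begin{lemma}\label{l-compact}
One has $G=\Gamma\cK$, and $\cK r$ is finite for each $r\in R$.
\end{lemma}

\begin{proof}
If the common perpendicular lay in a horoball, both mirrors would pass through its
center, and the roots would be adjacent. So it meets $\Omega$. This gives
$G=\Gamma\cK$.

Suppose that $g_j\in\cK$ take some root to infinitely many distinct roots. Pass to
a diagonal subsequence so that each $r\in R$ is of one of two kinds. Either $g_jr$
is eventually constant, or $H_{g_jr}$ converges to a point of $\partial\BB$. In the
second case say that $r$ {\it escapes}. We may arrange that at least one root
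escapes.

Adjacent escaping roots have the same limit. Let $C$ be a component of the
subgraph of escaping roots, and let $\xi$ be its limit. Let $Z$ be the set of
neighbors of $C$ outside $C$. For $r\in Z$, the mirror $H_{g_jr}$ is eventually
constant and has $\xi$ in its closure. So any two roots of $Z$ have adjacent images
for large $j$, and hence are adjacent. By Lemma \ref{l-clique}, we get $R=C\cup Z$.

Now consider $r_0$ and $r_1$. They are not both in $Z$, since they are not
adjacent. They are not both in $C$, since a segment whose two ends tend to $\xi$
eventually misses $\Omega_0$. So, say, $r_0\in Z$ and $r_1\in C$. Let $H$ be the
eventual value of $H_{g_jr_0}$. Let $p_j\in H$ and $q_j\in H_{g_jr_1}$ be the ends
of the common perpendicular.

The point $p_j$ is the orthogonal projection to $H$ of a point of $\Omega_0$, so it
stays bounded. It is also the projection of $q_j$, and $q_j\to\xi\in\partial H$.
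Orthogonal projection to $H$ is continuous on the closed ball and fixes $\xi$. So
$p_j\to\xi$, a contradiction.
\end{proof}

\begin{topic}{\bf Three rigidity theorems:}\label{quoted}
We quote the following results for complex hyperbolic space of dimension at least
two. Fix $o\in\Omega_0$.
\begin{enumerate}
\item (Schwartz \cite{Sc95}) If $\Gamma$ is not cocompact and $\alpha$ is a
quasi-isometry of $\Gamma$ with its word metric, then there is an isometry
$\varphi$ of $\BB$ with $\sup_\gamma d(\alpha(\gamma)o,\varphi\gamma o)<\infty$.
\item (Chow \cite{Ch}; see also \cite{KlL}) A cobounded action of a countable
group on $\BB$ by uniform quasi-isometries, defined up to uniformly bounded error,
is quasi-isometrically conjugate to an isometric action.
\item (Mostow \cite{Mo}, Prasad \cite{Pr}) An isomorphism between lattices in the
isometry groups of two such balls is induced by an isometry.
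\end{enumerate}
\end{topic}

\begin{proof}[Proof of Theorem \ref{t-rigid}]
{\bf Step 1.} Call $\mathcal{S}\subseteq G$ {\it bounded} if $\mathcal{S}r$ is
finite for every root $r$. Products of bounded sets are bounded. If $\mathcal{S}$
is bounded, then
\begin{equation}\label{e-fin}
\Gamma\cap\mathcal{S}\cK^{-1}\quad\text{and}\quad\Gamma\cap\mathcal{S}
\quad\text{are finite.}
\end{equation}
Indeed $sk^{-1}$ sends $(kr_0,kr_1)$ to $(sr_0,sr_1)$, and there are finitely many
choices for each pair. The stabilizer in $\Gamma$ of a non-adjacent pair is finite,
because it fixes the midpoint of the common perpendicular. The second set is
treated in the same way.

For $g\in G$ and $\gamma\in\Gamma$, choose $\hat g(\gamma)\in\Gamma$ with
$\hat g(\gamma)^{-1}g\gamma\in\cK$. For $s$ in a finite generating set of $\Gamma$
and $g,h\in G$, we have
\[
\hat g(\gamma)^{-1}\hat g(\gamma s)\in\cK s\cK^{-1},\qquad
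\hat h(\hat g(\gamma))^{-1}\,\widehat{hg}(\gamma)\in\cK\cK\cK^{-1}.
\]
By \eqref{e-fin}, the maps $\hat g$ are uniformly Lipschitz and compose correctly
up to a uniformly bounded error. For $g\in\Gamma$, the map $\hat g$ is uniformly
close to left multiplication by $g$. In particular each $\hat g$ is a
quasi-isometry, with uniform constants.

{\bf Step 2.} For each $g\in G$ there is an isometry $\varphi$ such that
\begin{equation}\label{e-close}
\sup_\gamma d(\hat g(\gamma)o,\varphi\gamma o)<\infty.
\end{equation}
If $\Gamma$ is not cocompact, this is \ref{quoted}(1). If it is cocompact, apply
\ref{quoted}(2) to the group generated by $\Gamma$ and $g$. The resulting isometric
action of $\Gamma$ is faithful, proper and cocompact. By \ref{quoted}(3) we may
assume that it is the original action. The conjugating quasi-isometry then commutes
with $\Gamma$ up to bounded error, so it is at bounded distance from the identity.
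This gives \eqref{e-close}.

{\bf Step 3.} Fix $r\in R$. Consider the $\gamma\in\Gamma$ with
$d(\gamma o,H_r)\leq\op{diam}\Omega_0$. For these, $\gamma^{-1}r$ lies in a finite
set. By Lemma \ref{l-compact}, so does
\[
\hat g(\gamma)^{-1}gr=\bigl(\hat g(\gamma)^{-1}g\gamma\bigr)(\gamma^{-1}r).
\]
So $\hat g(\gamma)o$ stays within a bounded distance of $H_{gr}$. By
\eqref{e-close}, so does $\varphi\gamma o$. The points $\gamma o$ accumulate at
every point of $\partial H_r$ that is not a cusp. Thus
$\varphi(\partial H_r)\subseteq\partial H_{gr}$, and $\varphi H_r=H_{gr}$.

Hence $G$ is the group of isometries preserving $R$. This is a closed subgroup of
the isometry group. Its identity component preserves each mirror, so is trivial.
Since $G$ contains $\Gamma$, it is a lattice.

{\bf Step 4.} An isomorphism $g\colon\cG(R)\to\cG(R')$ induces an isomorphism of
these lattices. By \ref{quoted}(3), after composing with an isometry we may assume
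that the balls coincide and that $g$ commutes with $\Gamma$. For $\gamma$ as in
Step 3, the root $\gamma^{-1}gr=g\gamma^{-1}r$ lies in a finite set. As before, this
forces $H_{gr}=H_r$.
\end{proof}

\section{Examples}\label{s-ex}

\begin{topic}{\bf Borcherds products:}\label{borch}
Let $M$ be the even unimodular lattice of signature $(8k+2,2)$, $k\geq1$. Let
$\sum c(j)q^j$ be a weakly holomorphic modular form of weight $-4k$ for
$SL_2(\ZZ)$, with coefficients in $24\ZZ$. Borcherds \cite[Theorem 10.1]{Bo}
constructs a meromorphic automorphic form of weight $c(0)/2$ for $O^+(M)$. Its
divisor is $\sum c(-\lambda^2/2)\,\lambda^\perp$, summed over the pairs
$\pm\lambda\in M$ with $\lambda^2>0$.

For an integer $m\geq k/3$, take the input
\[
24\,E_4^{3m-k}\,\eta^{-24m},
\]
where $E_4$ is the Eisenstein series and $\eta$ is Dedekind's function. Here
$c(j)>0$ for all $j\geq-m$. So the product $\Phi_m$ is holomorphic of positive
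weight. It vanishes exactly on the divisors $\lambda^\perp$ with
$0<\lambda^2\leq2m$.
\end{topic}

Let $\cE=\ZZ[e^{2\pi i/3}]$ and $\theta=\sqrt{-3}$. Let $E_8^\cE$ be the Eisenstein
root lattice of rank four \cite{Ba12}. Let $H$ have Gram matrix
$\bigl(\begin{smallmatrix}0&\bar\theta\\\theta&0\end{smallmatrix}\bigr)$. For
$k\geq1$ put
\[
L_k=H\oplus(E_8^\cE)^k,\qquad n=4k+1.
\]
Let $R_{k,m}$ be the set of lines spanned by vectors of $L_k$ of positive norm at
most $3m$. Then $R_{k,1}$ consists of the roots of the order three reflections, and
$\Gamma_{13}=P\op{Aut}(L_3)$.

\begin{theorem}\label{t-eis}
(a) If $3m\geq k$, then $R_{k,m}$ is ample for $P\op{Aut}(L_k)$.

(b) $\Delta(R_{k,1})$ is Cohen--Macaulay if and only if $k\leq3$.

(c) Join two roots of $L_3$ when their norm $3$ representatives satisfy
$\abs{\ip{r}{s}}\leq3$. The automorphism group of this graph is the group of linear
and antilinear isometries of $L_3$, modulo units.
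\end{theorem}

\begin{proof}
(a) With the form $\frac23\op{Re}\ip{x}{y}$, the lattice $L_k$ becomes the lattice
$M$ of \ref{borch}. Its negative cone embeds linearly in the cone over the domain
of $M$, inside an eigenspace of $e^{2\pi i/3}$. Each divisor $\lambda^\perp$ meets
the ball in the mirror $H_\lambda$. So the restriction of $\Phi_m$ is the required
form. For $k=3$ and $m=1$, this restriction is due to Allcock \cite{Al}.

(b) For $k\leq3$, use (a) and Theorem \ref{t-cm}. Let $k\geq4$, and let $\rho$ be a
primitive null vector of $H$. In the given decomposition of $L_k$, the roots
orthogonal to $\rho$ span $\rho^\perp$. So there is a diagram with $n$ roots.

On the other hand, $L_3\simeq H\oplus\Lambda$, where $\Lambda$ is the complex Leech
lattice, of minimal norm $6$ \cite{Ba07}. Hence
$L_k\simeq H\oplus\Lambda\oplus(E_8^\cE)^{k-3}$. In this decomposition the roots
orthogonal to $\rho$ span a degenerate space of dimension $4(k-3)+1=n-12$. A basis
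of roots for it is a maximal diagram, since a semidefinite space containing $\rho$
lies in $\rho^\perp$. Thus $\Delta(R_{k,1})$ has maximal simplices of different
dimensions.

(c) The graph is $\cG(R_{3,1})$. By Theorem \ref{t-rigid}, an automorphism comes
from a unitary or antiunitary map $\varphi$. The lattice $L_3$ is spanned by norm
$3$ vectors $r_i$ forming the connected diagram $Y_{555}$, with
$\ip{r_i}{r_j}\in\theta\cE^*$ along its edges \cite{Ba07}. Scale $\varphi$ so that
$\varphi r_1\in L_3$.

Suppose $\varphi r_i\in L_3$ and $j$ is joined to $i$ in $Y_{555}$. Write
$\varphi r_j=us$, where $\abs{u}=1$ and $s\in L_3$ has norm $3$. Both
$\ip{\varphi r_i}{s}$ and $\ip{\varphi r_i}{\varphi r_j}$ lie in $\theta\cE^*$, so
$u\in\cE^*$. By induction $\varphi L_3\subseteq L_3$. Equality holds because the two
lattices have the same determinant.
\end{proof}

\begin{theorem}\label{t-arith}
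Let $\Gamma$ be a lattice in $PU(n,1)$, $n\geq2$.

(a) If $\Gamma$ is arithmetic and not cocompact, then it has an ample root system.

(b) If $\Gamma$ is cocompact, then all but finitely many of the locally finite
$\Gamma$--orbits of hyperplanes are ample.

In particular, \ref{t-cm}, \ref{c-amalgam} and \ref{t-rigid} apply to a suitable
root system for every arithmetic lattice of the simplest type, that is, one defined
by a hermitian form over a CM field.
\end{theorem}

\begin{proof}
(a) The group $\Gamma$ is commensurable with $P\op{Aut}(L)$, for a hermitian
lattice $L$ over an imaginary quadratic ring (see \cite[\S2.2]{EL}). Scale the real
form of $L$ to be even, and embed it primitively in the lattice $M$ of \ref{borch}
for some large $k$ \cite{Ni}. The automorphisms of $L$ acting trivially on its
discriminant group extend to $M$, acting trivially on $L^\perp$.

Divide $\Phi_m$ by its linear factors coming from the finitely many
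$\lambda\in L^\perp$ with $0<\lambda^2\leq2m$, and restrict to the negative cone of
$L$. The result is an automorphic form of positive weight for a subgroup of finite
index in $\Gamma$. Its zero set is a union of hyperplanes. Now multiply its
translates by a set of coset representatives.

(b) Let $\Gamma_0$ be a torsion free normal subgroup of finite index, and put
$X=\Gamma_0\backslash\BB$. Koziarz and Maubon \cite{KM} prove the following. If
$D_j$ are distinct closed totally geodesic complex hypersurfaces in $X$, possibly
immersed, then the classes $[D_j]/\op{vol}(D_j)$ converge to a positive multiple of
the K\"ahler class.

The K\"ahler cone is open. So all but finitely many such hypersurfaces have a
K\"ahler class. For all but finitely many orbits $R$, the divisor
$D=\Gamma_0\backslash\cM$ is a sum of these. Then $\mathcal{O}(D)$ has a metric of
positive curvature. Lift the squared norm of its canonical section to $\BB$, and
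multiply the translates by $\Gamma/\Gamma_0$. This gives $\nu$.

For the last assertion, note that a lattice of the simplest type has infinitely
many locally finite orbits of hyperplanes, namely those defined over its CM field.
\end{proof}

\end{document}
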